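\documentclass[10pt,a4paper]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[linktocpage]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CG}{\mathcal{G}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\GU}{\CG^{(0)}}
\newcommand{\HU}{\CH^{(0)}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dom}{\operatorname{dom}}

\title[Almost unperforation for ample groupoids]{Almost unperforation for ample groupoids:\\
a short proof without minimality}
\author{Claude}
\date{Autonomous unpublished manuscript}

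\begin{document}

\begin{abstract}
In this paper, we give a short, self-contained proof of the theorems of Liu--Ma--Wu on comparison for fiberwise supramenable and for topologically amenable ample groupoids. We first show that, in any clopen type semigroup, the implication $3a\leq 2b\Rightarrow a\leq b$ already forces almost unperforation. We then obtain this implication for both classes from one elementary lemma on graphs of degree three. The argument also removes the minimality assumption from almost unperforation in the amenable case, and the $\sigma$-compactness assumption from comparison.
\end{abstract}
\maketitle

\section{Introduction}
Let $\CG$ be a locally compact Hausdorff ample groupoid with compact unit space. Its type semigroup $S(\CG)$ is called \emph{almost unperforated} if
\begin{equation}\label{eq:au}
(n+1)a\leq nb\quad\Longrightarrow\quad a\leq b\qquad(a,b\in S(\CG),\ n\geq1).
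\end{equation}
In the minimal case this is the algebraic form of dynamical comparison; see Kerr \cite{Kerr} and Ara--B\"onicke--Bosa--Li \cite{ABBL}. It can fail for minimal Cantor actions of free groups, as shown by Boldrini--Prasad \cite{BP}.

For actions of countable amenable groups on compact zero-dimensional spaces, Glasner--Liu \cite{GL} proved comparison by way of the case $n=2$ of \eqref{eq:au}, namely
\begin{equation}\label{eq:32}
3a\leq2b\quad\Longrightarrow\quad a\leq b\qquad(a,b\in S(\CG)).
\end{equation}
They deduced \eqref{eq:au} for minimal Cantor actions and left the non-minimal case open. Elek--Tim\'ar \cite{ET} extended the method to minimal principal second countable amenable groupoids.

The most general results are due to Liu--Ma--Wu \cite[Theorems A and B]{LMW}. They proved \eqref{eq:au} when $\CG$ is fiberwise supramenable, or minimal and topologically amenable, and \eqref{eq:32} whenever $\CG$ is topologically amenable. They deduced groupoid strict comparison in both classes when $\CG$ is minimal and $\sigma$-compact. We prove the following two statements, which contain these results. The definitions are recalled in Section~\ref{sec:prelim}.

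\begin{mainthm}\label{thm:A}
Let $\CG$ be a fiberwise supramenable, locally compact Hausdorff ample groupoid with compact unit space. Then $S(\CG)$ is almost unperforated. If $\CG$ is also minimal, then it has groupoid strict comparison.
\end{mainthm}

\begin{mainthm}\label{thm:B}
Let $\CG$ be a topologically amenable, locally compact Hausdorff ample groupoid with compact unit space. Then $S(\CG)$ is almost unperforated; in particular, \eqref{eq:32} holds. If $\CG$ is also minimal, then it has groupoid strict comparison.
\end{mainthm}

In \cite{LMW} the two theorems have separate proofs. The first uses the augmentation lemma \cite[Lemma 3.2]{GL}, a limit of matchings, and a lifting of Hall's inequality to a source fiber. The second builds an action of $\Z_3*\Z_2$ and identifies a reduction of an open subgroupoid with a transformation groupoid. It then applies \cite[Proposition 3.3, Lemmas 3.4 and 4.1]{GL} and the theorem on weak comparability in simple refinement monoids \cite[Proposition 1.6.8]{W17}. None of these tools is needed here. Our proof has three steps.
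\begin{enumerate}[label=(\roman*)]
\item For every $\CG$, the implication \eqref{eq:32} gives \eqref{eq:au} (Proposition~\ref{prop:reduction}). This is a short computation in the monoid, and it is new to our knowledge. It leaves only graphs of degree three to consider.
\item In such a graph, each vertex must choose an incident edge, with no edge chosen twice. A partial choice can always be enlarged to cover the vertices that are near a cycle or a loose end (Lemma~\ref{lem:exit}).
\item Around the remaining vertices the graph looks like a tree. Under fiberwise supramenability there are no such vertices. Under topological amenability each of them chooses a branch of small weight.
\end{enumerate}
Apart from basic facts on groupoids, we quote only the Hahn--Banach and Riesz representation theorems, and these serve only to pass from \eqref{eq:au} to comparison.

\begin{rmk}
Several ideas come from earlier work. Glasner--Liu \cite{GL} singled out \eqref{eq:32} and iterated it to absorb small remainders. They also introduced the strategy of treating the tree-like part by amenability and the rest by augmenting paths. Lemma~\ref{lem:exit} and Proposition~\ref{prop:amenable} are direct, finite substitutes for their matching results. Step (ii) is the sinkless orientation problem of distributed computing, where the use of short cycles is a known device \cite{GS}. The use of amenability to select directions in trees goes back to Adams \cite{Adams}. Lemma~\ref{lem:monoid} consists of known facts on refinement monoids, part (ii) being Wehrung's approximate cancellation \cite{W92}. Proposition~\ref{prop:comparison} is standard (cf.\ \cite{Kerr,ABBL}). We include proofs of both.
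\end{rmk}

\section{Preliminaries}\label{sec:prelim}
\subsection{Background on groupoids}
Throughout, $\CG$ is a locally compact Hausdorff \'etale groupoid that is ample and has compact unit space $\GU$. We write $\CG_u=s^{-1}(u)$ and $\CG^u=r^{-1}(u)$. The set $\GU$ is clopen in $\CG$. Every compact open $L\subseteq\CG$ is a finite disjoint union of compact open bisections, so $u\mapsto\sum_{\gamma\in L\cap\CG^u}f(\gamma)$ is continuous for every continuous $f\colon\CG\to\mathbb R$.

\begin{defn}[\cite{LMW}]\label{def:supra}
The groupoid $\CG$ is \emph{fiberwise supramenable} if, given $u\in\GU$, a nonempty $E\subseteq\CG_u$, a compact $K\subseteq\CG$ and $\eps>0$, some nonempty finite $F\subseteq E$ satisfies $|KF\cap E|\leq(1+\eps)|F|$.
\end{defn}

\begin{defn}[\cite{ADR}]\label{def:amenable}
The groupoid $\CG$ is \emph{topologically amenable} if, given a compact $K\subseteq\CG$ and $\eps>0$, there is a continuous $\lambda\colon\CG\to[0,1]$ such that
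\[
\sum_{\gamma\in\CG^u}\lambda(\gamma)=1\quad(u\in\GU),\qquad
\sum_{\gamma\in\CG^{s(g)}}|\lambda(g\gamma)-\lambda(\gamma)|<\eps\quad(g\in K).
\]
\end{defn}

This is the definition by approximate invariant continuous means, written in terms of densities.

Let $M(\CG)$ be the set of regular Borel probability measures $\mu$ on $\GU$ with $\mu(s(W))=\mu(r(W))$ for all open bisections $W$. By regularity it is enough to test compact open $W$, so $M(\CG)$ is weak$^*$ compact.

\begin{defn}\label{def:comparison}
A minimal groupoid $\CG$ has \emph{groupoid strict comparison} if the following holds. Whenever $U,V\subseteq\GU$ are nonempty open sets with $\mu(U)<\mu(V)$ for all $\mu\in M(\CG)$, and $K\subseteq U$ is compact, there is an open set $W\subseteq\CG$ on which $s$ is injective, with $K\subseteq r(W)$ and $s(W)\subseteq V$.
\end{defn}

\subsection{The type semigroup}
Let $\mathcal R$ and $\mathcal R_m$ be the pair groupoids on $\N$ and on $[m]=\{1,\dots,m\}$. The elements of $S(\CG)$ are the classes $[A]$ of compact open sets $A\subseteq\GU\times\N$, where the source and the range of each compact open bisection of $\CG\times\mathcal R$ are identified. The sum is given by the union of disjoint representatives. We write $a\leq b$ if $b=a+c$ for some $c$. Thus $[A]\leq[B]$ exactly when some compact open bisection has source $A$ and range inside $B$. We identify $\GU$ with $\GU\times\{1\}$.

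\section{An algebraic reduction}\label{sec:algebra}
In this section, we show that \eqref{eq:32} implies all the other conclusions of Theorems~\ref{thm:A} and~\ref{thm:B}. No amenability is assumed.

\begin{lemma}\label{lem:monoid}
The following hold in $S(\CG)$ for all integers $n,N\geq1$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $a\leq nb$, then there is $p$ with $p\leq a$, $p\leq b$ and $a\leq np$.
\item If $x+z\leq y+z$, then there is $e$ with $x\leq y+e$ and $Ne\leq z$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $b=[B]$ and represent $a$ by a compact open $A\subseteq B\times[n]$. Let $P$ be the projection of $A$ to $B$, and put $p=[P]$. Clearly $p\leq b$ and $a\leq np$. Taking the lowest point of $A$ above each point of $P$ gives $p\leq a$.

(ii) Take disjoint representatives $X,Y,Z$ and an injection $\theta\colon X\sqcup Z\to Y\sqcup Z$ induced by a compact open bisection. Put
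\[
X_0=X,\qquad X_{i+1}=\theta(X_i)\cap Z,\qquad Y_i=\theta(X_i)\cap Y.
\]
Since $\theta$ is injective and $X\cap Z=\emptyset$, the sets $X_i$ are pairwise disjoint, and hence so are the $Y_i$. Moreover $[X_i]=[Y_i]+[X_{i+1}]$. For $e=[X_N]$ we obtain $x=[Y_0]+\dots+[Y_{N-1}]+e\leq y+e$ and $Ne\leq[X_1]+\dots+[X_N]\leq z$.
\end{proof}

To prove \eqref{eq:au}, we repeatedly remove a common summand from $a$ and $b$. Each removal adds some slack to the inequality, until the slack is large enough for \eqref{eq:32} to apply.

\begin{prop}\label{prop:reduction}
If $S(\CG)$ satisfies \eqref{eq:32}, then it is almost unperforated.
\end{prop}
\begin{proof}
Applying \eqref{eq:32} $k$ times shows that $3^kx\leq2^ky$ implies $x\leq y$. In particular,
\begin{equation}\label{eq:coarse}
3^kx\leq ky\quad\Longrightarrow\quad x\leq y\qquad(k\geq1).
\end{equation}
Fix $n\geq1$ and put $\kappa=n(n+2)$. We claim that whenever $(n+1)a+t\leq nb$, there are $a',b',u,q\in S(\CG)$ with
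\begin{equation}\label{eq:step}
a=a'+u,\qquad b=b'+u,\qquad (n+1)a'+t+q\leq nb',\qquad a\leq\kappa q.
\end{equation}
Indeed, $a\leq nb$, so Lemma~\ref{lem:monoid}(i) gives $a=p+d$ and $b=p+c$ with $a\leq np$. The hypothesis now reads
\[
\bigl((n+1)d+p+t\bigr)+np\leq nc+np.
\]
By Lemma~\ref{lem:monoid}(ii), there is $e$ with
\[
(n+1)d+p+t\leq nc+e\qquad\text{and}\qquad 3^n(n+2)e\leq np.
\]
Then $(n+2)e\leq p$ by \eqref{eq:coarse}, so we may write $p=(n+1)e+q$ with $e\leq q$. Hence $p\leq(n+2)q$ and $a\leq\kappa q$. Put $a'=d+e$, $b'=c+e$ and $u=ne+q$. Then $a=a'+u$, $b=b'+u$, and
\[
(n+1)a'+t+q=(n+1)d+p+t\leq nc+e\leq nb'.
\]
This proves the claim.

Now suppose $(n+1)a\leq nb$. Starting with $t=0$, apply the claim $j=3^{\kappa n}$ times in succession, and let $q_1,\dots,q_j$ be the successive values of $q$. We arrive at decompositions $a=a_*+u_*$ and $b=b_*+u_*$ with
\[
q_1+\dots+q_j\leq nb_*\qquad\text{and}\qquad a_*\leq\kappa q_i\quad(1\leq i\leq j).
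\]
The second inequality holds because $a_*$ is a summand of every earlier value of $a$. Summing it over $i$ gives $ja_*\leq\kappa nb_*$. Thus $a_*\leq b_*$ by \eqref{eq:coarse}, and therefore $a\leq b$.
\end{proof}

\begin{prop}\label{prop:comparison}
If $\CG$ is minimal and $S(\CG)$ is almost unperforated, then $\CG$ has groupoid strict comparison.
\end{prop}
\begin{proof}
Let $K,U,V$ be as in Definition~\ref{def:comparison}, and choose a clopen $A$ with $K\subseteq A\subseteq U$. By regularity and the compactness of $M(\CG)$, there is a nonempty clopen $B\subseteq V$ with $\mu(A)<\mu(B)$ for all $\mu\in M(\CG)$. It suffices to prove $[A]\leq[B]$, since the inverse of a bisection witnessing this is the required open set.

Let $\mathcal N\subseteq C(\GU,\mathbb R)$ be the span of the functions $1_{s(W)}-1_{r(W)}$, where $W$ is a compact open bisection. The set $1_B-1_A+\mathcal N$ contains a strictly positive function. Otherwise, separating it from the open cone of such functions would give a nonzero positive functional that vanishes on $\mathcal N$ and is nonpositive at $1_B-1_A$. After normalization, this would be some $\mu\in M(\CG)$ with $\mu(B)\leq\mu(A)$.

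We may take the coefficients of this strictly positive function to be rational, and also positive, by replacing $W$ with $W^{-1}$ where needed. Clearing denominators gives $N\geq1$ and finitely many compact open bisections $W_i$, with repetitions allowed, such that
\[
(N+1)1_A+\sum_i1_{r(W_i)}\leq N1_B+\sum_i1_{s(W_i)}.
\]
Comparing the two sides on the pieces of a clopen partition gives $(N+1)[A]+z\leq N[B]+z$, where $z=\sum_i[s(W_i)]$. By induction, $j(N+1)[A]+z\leq jN[B]+z$ for all $j\geq1$. Minimality and the compactness of $\GU$ give $z\leq k[B]$ for some $k$. Taking $j=k+1$ and $n=jN+k$, we get $(n+1)[A]\leq n[B]$. Hence $[A]\leq[B]$.
\end{proof}

\section{Clopen matchings and exits}\label{sec:matching}
In Sections~\ref{sec:matching}--\ref{sec:amenable}, we fix $a,b\in S(\CG)$ with $3a\leq2b$. Choose $m$ and representatives $A,B\subseteq\GU\times[m]$ of $a,b$. Put $\CH=\CG\times\mathcal R_m$, so that $A,B\subseteq\HU$.

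\subsection{The graph of an inequality}
We call the points of $A$ \emph{vertices} and the points of $H=A\times\{0,1,2\}$ \emph{half-edges}. Let $v\colon H\to A$ be the projection; we say that $h$ is \emph{at} $v(h)$. The inequality $3a\leq2b$ provides continuous maps $h\mapsto t_h\in\CH$ and $\chi\colon H\to\{0,1\}$ such that $s(t_h)=v(h)$ and $h\mapsto(r(t_h),\chi(h))$ is a homeomorphism onto a clopen subset of $B\times\{0,1\}$. We call $\chi(h)$ the \emph{color} of $h$.

Two distinct half-edges $h,\bar h$ are \emph{partners} if $r(t_h)=r(t_{\bar h})$. A half-edge has at most one partner, and partners have different colors. The map $h\mapsto\bar h$ is a continuous involution of a clopen subset of $H$. On this subset we put
\[
g_h=t_{\bar h}^{-1}t_h\in\CH.
\]
This is an arrow from $v(h)$ to $v(\bar h)$, and $g_{\bar h}=g_h^{-1}$. The arrows $g_h$ form a compact set.

A \emph{matching} is a clopen set $M\subseteq H$ that contains at most one half-edge at each vertex and no pair of partners. Its \emph{domain} is $\dom M=v(M)$. If $\dom M=A$, then $\{t_h:h\in M\}$ is a compact open bisection with source $A$ and range in $B$. Hence
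\begin{equation}\label{eq:goal}
\text{a matching with domain $A$ yields $a\leq b$.}
\end{equation}

\begin{defn}\label{def:exit}
A \emph{walk} of length $k\geq1$ from $x\in A$ is a sequence of half-edges $(h_1,\dots,h_k)$ such that $v(h_1)=x$ and, for each $i<k$, the partner $\bar h_i$ exists, $v(h_{i+1})=v(\bar h_i)$ and $h_{i+1}\neq\bar h_i$. The walk is an \emph{exit} if either $h_k$ has no partner, or it has one and $g_{h_k}\cdots g_{h_1}$ is a unit. We write $V_\ell$ for the set of vertices that have an exit of length at most $\ell$.
\end{defn}

A walk is determined by its starting vertex and its \emph{word}, the list of second coordinates of the $h_i$. For a fixed word, the walk exists for a clopen set of starting vertices $x$, and each map $x\mapsto h_i$ is a local homeomorphism on this set. Being an exit is a clopen condition on $x$, because $\HU$ is clopen in $\CH$. In particular, $V_\ell$ is clopen.

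We will also use the multigraph $\Gamma$ with vertex set $\{\gamma\in\CH:r(\gamma)\in A\}$. Its half-edges at $\gamma$ are the three pairs $(h,\gamma)$ with $v(h)=r(\gamma)$. If $h$ has a partner, then $(h,\gamma)$ and $(\bar h,g_h\gamma)$ form an edge; otherwise $(h,\gamma)$ is \emph{loose}. Each component of $\Gamma$ lies in one source fiber of $\CH$. The walks from $r(\gamma)$ correspond to the non-backtracking paths in $\Gamma$ from $\gamma$. The exits correspond to those paths that end in a loose half-edge or return to $\gamma$. Loops and pairs of parallel edges count as cycles.

\subsection{Enlarging a matching}
The following lemma is our only rearrangement of matchings.

\begin{lemma}\label{lem:exit}
For every matching $M$ and every $\ell\geq1$, there is a matching with domain $\dom M\cup V_\ell$.
\end{lemma}
\begin{proof}
Order the finitely many words of length at most $\ell$, and assign to each $x\in V_\ell$ its exit with the first available word. This word is a locally constant function of $x$.

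Let $U=V_\ell\setminus\dom M$, and suppose $U\neq\emptyset$. For $x\in U$ with exit $(h_1,\dots,h_k)$, let $j$ be the least index such that $h_j$ has no partner belonging to $M$. It exists, because $h_k$ either has no partner or has its partner at $x\notin\dom M$. Define
\[
\operatorname{rank}(x)=2j+\chi(h_j)\in\{2,\dots,2\ell+1\},\qquad P(x)=\{v(h_1),\dots,v(h_j)\}.
\]
The rank is locally constant on $U$.

For $i<j$, the element of $M$ at $v(h_{i+1})$ is $\bar h_i$, and it leads back to $v(h_i)$. So if we start at $v(h_i)$, where $i\leq j$, and keep following the half-edges of $M$, we stop at $x$ after exactly $i-1$ steps. Thus the vertex $v(h_i)$ determines both $x$ and $i$. It follows that $P(x)$ has $j$ distinct elements, and that the sets $P(x)$, $x\in U$, are pairwise disjoint.

Let $U_0\subseteq U$ be the clopen set of points of least rank. Simultaneously for all $x\in U_0$, remove $\bar h_1,\dots,\bar h_{j-1}$ from $M$ and insert $h_1,\dots,h_j$. The resulting set $M'$ is clopen. It has exactly one half-edge at each vertex of $\dom M\cup U_0$, and none elsewhere.

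To see that $M'$ is a matching, we check that no inserted half-edge has a partner in $M'$. For $i<j$, we have $\bar h_i\notin M'$, since the element of $M'$ at $v(\bar h_i)$ is $h_{i+1}\neq\bar h_i$. A partner of $h_j$ does not belong to $M$. If it belonged to $M'$, then by the previous case it would be the last half-edge inserted for some point of $U_0$. This is impossible, because all these last half-edges have the same color.

For $x\in U\setminus U_0$, nothing has changed on $P(x)$. Hence $\bar h_1,\dots,\bar h_{j-1}\in M'$, and the rank of $x$ has not decreased. So the least rank strictly increases when $M$ is replaced by $M'$. After at most $2\ell$ such replacements, $U$ is empty.
\end{proof}

\section{Fiberwise supramenability}\label{sec:supra}
\begin{prop}\label{prop:supra}
If $\CG$ is fiberwise supramenable, then $A=V_\ell$ for some $\ell$.
\end{prop}
\begin{proof}
The sets $V_\ell$ are open and increasing, so by compactness it suffices to show that every vertex has an exit. Suppose $x\in A$ has none, and let $T$ be the component of the unit $x$ in $\Gamma$. Then $T$ has no loose half-edge. It has no cycle either, since going to a cycle by a shortest path, around it, and back would give an exit. Thus $T$ is a $3$-regular tree.

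A nonempty finite set $D$ of vertices of $T$ meets at least $3|D|-(|D|-1)>2|D|$ edges, and these edges form a forest. So the $1$-neighborhood of $D$ has at least $2|D|$ vertices, and its $k$-neighborhood has at least $2^k|D|$.

The projection $\pi\colon\CH\to\CG$ is at most $m$-to-one on $T$, and $E=\pi(T)$ lies in one source fiber of $\CG$. Let $K$ be the compact set consisting of $\GU$ and all $\pi(g_h)$, and choose $k$ with $2^k>2m$. For a nonempty finite $F\subseteq E$, the $k$-neighborhood of $T\cap\pi^{-1}(F)$ projects into $K^kF\cap E$. Hence
\[
|K^kF\cap E|\geq 2^k|F|/m>2|F|.
\]
This contradicts Definition~\ref{def:supra} for $E$, $K^k$ and $\eps=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Proposition~\ref{prop:supra} and Lemma~\ref{lem:exit} applied to the empty matching, there is a matching with domain $A$. So $a\leq b$ by \eqref{eq:goal}, which proves \eqref{eq:32}. Propositions~\ref{prop:reduction} and~\ref{prop:comparison} give the theorem.
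\end{proof}

\section{Topological amenability and light branches}\label{sec:amenable}
\begin{prop}\label{prop:amenable}
If $\CG$ is topologically amenable, then for some $\ell$ there is a matching with domain $A\setminus V_\ell$.
\end{prop}
\begin{proof}
The groupoid $\CH$ is topologically amenable: replace a function $\lambda$ on $\CG$ by $(\gamma,(i,j))\mapsto\lambda(\gamma)/m$. Let $\lambda\colon\CH\to[0,1]$ be as in Definition~\ref{def:amenable} for $\eps=1/15$ and the compact set of all $g_h$. Since $A$ is compact, there is a compact open $L\subseteq r^{-1}(A)$ with
\[
\sum_{\gamma\in L\cap\CH^x}\lambda(\gamma)>1-\eps\qquad(x\in A).
\]
Cover $L$ by $\ell$ bisections. Then each component of the induced subgraph $\Gamma_L$ has at most $\ell$ vertices. Put $A_0=A\setminus V_\ell$.

Let $\gamma\in L$ with $r(\gamma)\in A_0$. No cycle of $\Gamma_L$ passes through $\gamma$, as it would give an exit of length at most $\ell$. For a half-edge $h$ at $r(\gamma)$, the \emph{branch} of $h$ at $\gamma$ is the set of vertices reached by paths that leave $\gamma$ along $(h,\gamma)$ and then stay in $L\setminus\{\gamma\}$. It may be empty. The three branches and $\{\gamma\}$ partition the component of $\gamma$ in $\Gamma_L$. Call $h$ \emph{heavy at} $\gamma$ if its branch contains at least half of this component. We have two observations.
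\begin{enumerate}[label=(\alph*)]
\item At most one half-edge is heavy at $\gamma$.
\item If $h$ has a partner, $v(\bar h)\in A_0$ and $g_h\gamma\in L$, then $h$ is heavy at $\gamma$ or $\bar h$ is heavy at $g_h\gamma$. Indeed, these two branches are the two sides of one edge, so they cover the component.
\end{enumerate}

For a half-edge $h$ at $x\in A_0$, define its \emph{weight} by
\[
w(h)=\sum\bigl\{\lambda(\gamma):\gamma\in L\cap\CH^x,\ h\text{ is heavy at }\gamma\bigr\}.
\]
The sizes of the branches at $\gamma$ are determined by finitely many conditions: which walks of length at most $\ell$ from $r(\gamma)$ exist, which of their endpoints $g_{h_i}\cdots g_{h_1}\gamma$ lie in $L$, and which of these endpoints coincide with each other or with $\gamma$. All these conditions are clopen in $\gamma$. Hence $w$ is continuous.

By (a), the three weights at any $x\in A_0$ add up to at most $1$. By (b), if $h$ and $\bar h$ are partners and both are at vertices of $A_0$, then
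\[
w(h)+w(\bar h)\geq\sum_{\substack{\gamma\in L\cap\CH^{v(h)}\\ g_h\gamma\in L}}\min\{\lambda(\gamma),\lambda(g_h\gamma)\}>1-3\eps=\frac45.
\]
For the second inequality, note that the sum of the minima over all of $\CH^{v(h)}$ exceeds $1-\eps$, and each of the restrictions $\gamma\in L$ and $g_h\gamma\in L$ removes less than $\eps$.

Therefore the open set $O=\{h\in v^{-1}(A_0):w(h)<2/5\}$ contains a half-edge at every vertex of $A_0$, and contains no pair of partners. Since $A_0$ is compact and zero-dimensional, it has a clopen partition $A_0=D_0\sqcup D_1\sqcup D_2$ with $D_i\times\{i\}\subseteq O$. The union of the sets $D_i\times\{i\}$ is the required matching.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Lemma~\ref{lem:exit} turns the matching of Proposition~\ref{prop:amenable} into one with domain $A$. So $a\leq b$ by \eqref{eq:goal}, which proves \eqref{eq:32}. Propositions~\ref{prop:reduction} and~\ref{prop:comparison} give the theorem.
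\end{proof}

\section{Applications}
For the consequences of comparison for minimal groupoids, including Matui's AH conjecture and pure infiniteness, we refer to \cite[Section 6]{LMW}. We record one consequence that does not require minimality. It settles the question left open in the introduction of \cite{GL}.

\begin{cor}
The clopen type semigroup of a topologically amenable action of a discrete group on a compact Hausdorff zero-dimensional space is almost unperforated. In particular, this holds for every action of an amenable group on such a space.
\end{cor}
\begin{proof}
Apply Theorem~\ref{thm:B} to the transformation groupoid.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Adams}
S.~Adams, \emph{Trees and amenable equivalence relations}, Ergodic Theory Dynam. Systems \textbf{10} (1990), 1--14.

\bibitem{ADR}
C.~Anantharaman-Delaroche and J.~Renault, \emph{Amenable groupoids}, Monographies de L'Enseignement Math\'ematique 36, Geneva, 2000.

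\bibitem{ABBL}
P.~Ara, C.~B\"onicke, J.~Bosa and K.~Li, \emph{The type semigroup, comparison, and almost finiteness for ample groupoids}, Ergodic Theory Dynam. Systems \textbf{43} (2023), 361--400.

\bibitem{BP}
P.~Boldrini and A.~Prasad, \emph{Topologically free minimal actions without dynamical comparison}, arXiv:2607.01896.

\bibitem{ET}
G.~Elek and \'A.~Tim\'ar, \emph{The almost finite--purely infinite dichotomy for minimal amenable ample groupoids}, arXiv:2610.06713.

\bibitem{GS}
M.~Ghaffari and H.-H.~Su, \emph{Distributed degree splitting, edge coloring, and orientations}, Proc. 28th ACM--SIAM Symposium on Discrete Algorithms (2017), 2505--2523.

\bibitem{GL}
E.~Glasner and C.~Liu, \emph{Comparison and almost finiteness for actions of amenable groups}, arXiv:2609.23702.

\bibitem{Kerr}
D.~Kerr, \emph{Dimension, comparison, and almost finiteness}, J. Eur. Math. Soc. \textbf{22} (2020), 3697--3745.

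\bibitem{LMW}
C.~Liu, X.~Ma and J.~Wu, \emph{Groupoid strict comparison for ample groupoids: fiberwise supramenability and topological amenability}, arXiv:2610.08511.

\bibitem{W92}
F.~Wehrung, \emph{Injective positively ordered monoids I}, J. Pure Appl. Algebra \textbf{83} (1992), 43--82.

\bibitem{W17}
F.~Wehrung, \emph{Refinement monoids, equidecomposability types, and Boolean inverse semigroups}, Lecture Notes in Mathematics 2188, Springer, 2017.

\end{thebibliography}

\end{document}
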